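# Connected components of random polynomial Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lech and Zdunik proved that the Julia set of $z^2+c_n$ is almost surely totally disconnected when the $c_n$ are independent and uniform on a bounded open set $V\supsetneq\mathbb D(0,1/4)$. We treat every bounded $V$ of positive area. Almost surely, each component of the filled Julia set is a point or has interior, and the set is connected, a Cantor set, or of a third, mixed type. The theorem holds in all degrees whenever the kernel Julia set is empty, and it needs neither independence nor stationarity. We show that the mixed type occurs even for uniform noise on a round disc. The main tool is a deterministic criterion: if the escape time has a finite third moment, then every non-critical component is a point.

## 1. Introduction

### Notation

Let $\Gamma$ be a compact set of polynomials of degrees between $2$ and $d$, with leading coefficients bounded away from $0$. Fix $R\ge1$ such that $|f(z)|\ge2|z|$ for $f\in\Gamma$ and $|z|\ge R$. For a sequence $f_0,f_1,\ldots$ in $\Gamma$ put
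$$F_{n,m}=f_{m-1}\circ\dots\circ f_n,\qquad F_m=F_{0,m},\qquad K_n=\{z:\sup_m|F_{n,m}(z)|<\infty\}.$$
Each $K_n$ is a nonempty compact subset of $\mathbb D(0,R)$ with connected complement, and $f_n^{-1}(K_{n+1})=K_n$. The filled Julia set is $K=K_0$, and the Julia set is $J=\partial K$. The escape time is
$$\tau(z)=\inf\{m\ge0:|F_m(z)|>R\}.$$

A *word* is a finite, possibly empty, composition of elements of $\Gamma$. The *trapped set*
$$\Lambda=\{z:|g(z)|\le R\text{ for every word }g\}$$
depends only on $\Gamma$. It is compact, forward invariant, and contained in every $K_n$.

### Previous results

Brück, Büger and Reitz [BBR] asked whether $J$ is almost surely totally disconnected for $z^2+c_n$ with $c_n$ uniform on a large disc. Lech and Zdunik [LZ] proved this for every bounded open $V\supsetneq\mathbb D(0,1/4)$. More generally, they proved it for i.i.d. parameters when the escape time of the critical point has an exponential, or just summable, tail.

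Watanabe [W] extended their result to further laws for which the critical point escapes almost surely. He also proved a dichotomy for uniform noise on a disc *whose interior contains a superattracting parameter*: either every $J$ is connected, or almost every $J$ is totally disconnected. Alves, Honorato and Salarinoghabi [AHS] gave a version of the criterion of [LZ] for $z^3+c_nz$, assuming fast escape of the critical points.

These criteria require all critical points to escape. They say nothing about the components of $K$ when some critical points escape and others do not.

For a single polynomial, that situation is covered by the theorem of Branner–Hubbard, Qiu–Yin and Kozlovski–van Strien [BH, QY, KS]: a component whose orbit meets no critical point is a point. For sequences of polynomials this statement is false, even when all critical points escape ([BBR, Example 4.4], [C]).

### New results

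We use two hypotheses.

**(H)** Every $z\in\mathbb C$ is mapped by some word into $U=\operatorname{int}\Lambda\cup\{|z|>R\}$.

**(N)** The $f_n$ are random elements of $\Gamma$. For every nonempty relatively open $O\subset\Gamma$ there is $p(O)>0$ such that, for all $n$, $\mathbb P(f_n\in O\mid f_0,\dots,f_{n-1})\ge p(O)$ almost surely.

Condition (N) holds for every i.i.d. sequence whose law has support $\Gamma$. Condition (H) is a reformulation of Sumi's condition that the kernel Julia set be empty. For i.i.d. sequences satisfying it, he proved that $J$ almost surely has zero area [S1]. It holds for mean stable systems, which are open and dense [S2].

**Theorem 1.** *Assume (H) and (N). Almost surely the following hold.*

*(a) Every component of $K$ is a single point or has nonempty interior. The second case occurs exactly when some $F_n$ maps a point of the component into $\operatorname{int}\Lambda$.*

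*(b) Every component of $J$ is locally connected. For each $\varepsilon>0$, only finitely many have diameter greater than $\varepsilon$.*

*(c) The upper box dimension of $J$ is at most a deterministic constant smaller than $2$.*

*Moreover, exactly one of the following cases occurs.*

- ***Connected case.*** *Every critical value of every $f\in\Gamma$ lies in $\Lambda$. Then $K$ is always connected.*
- ***Cantor case.*** *$\Lambda=\emptyset$. Then almost surely $K=J$ is a Cantor set.*
- ***Mixed case.*** *$\Lambda\neq\emptyset$, and some critical value lies outside $\Lambda$. Then almost surely $K$ consists of countably infinitely many components with interior and uncountably many single points.*

*In particular, $J$ is almost surely totally disconnected if and only if $\Lambda=\emptyset$.*

**Corollary 2.** *Theorem 1 applies to $z^2+c_n$ with $c_n$ i.i.d., for every law whose support $S$ is compact and has positive area. This includes the uniform law on any bounded Borel set of positive area. The connected case is the case $0\in\Lambda$.*

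**Theorem 3.** *Every neighbourhood of $-3/4$ contains a round disc such that $z^2+c_n$, with $c_n$ independent and uniform on that disc, is in the mixed case.*

Thus Watanabe's dichotomy fails without the hypothesis on superattracting parameters.

Theorem 1 rests on the following statement, which involves no randomness.

**Theorem 4.** *Let $(f_n)$ be any sequence in $\Gamma$ such that*
$$\int_{\{\tau<\infty\}}\tau^3\,dA<\infty, \tag{1}$$
*where $dA$ denotes area. Then:*

*(a) every component of $K$ that contains no critical point of any $F_n$ is a single point;*

*(b) for each $\varepsilon>0$, $J$ contains no infinite family of pairwise disjoint continua of diameter greater than $\varepsilon$.*

For i.i.d. quadratic maps, total disconnectedness when $\Lambda=\emptyset$ should be credited to [LZ, W], and the connectedness criterion is classical. The new results are the description of all components in Theorem 1, its validity in all degrees and for dependent noise, and Theorems 3 and 4. We do not classify the systems that violate (H), but Section 5 applies Theorem 4 to one such family.

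The proof in [LZ] finds infinitely many times at which the pullbacks of a large disc have bounded degree. In the mixed case no such bound exists. We use instead the fact that $F_n$ has only $O(n)$ critical values, together with a counting argument in the plane.

## 2. Proof of Theorem 4

Assume (1) throughout this section.

### Short paths in the escaping set

Let $V_m$ be the set of finite critical values of $F_m$. By the chain rule, $\#V_m\le(d-1)m$. For $n\le m$, the set $V_m$ contains $F_{n,m}(V_n)$ and the critical values of $F_{n,m}$.

On $\mathbb C\setminus V_m$ define a continuous density and the corresponding length:
$$\rho_m(z)=\max_{F_m(w)=z}\frac1{|F_m'(w)|},\qquad \ell_m(\gamma)=\int_\gamma\rho_m\,|dz|.$$
Every lift of $\gamma$ under $F_m$ has Euclidean length at most $\ell_m(\gamma)$. If $F_{n,m}\circ\gamma$ avoids $V_m$, then $\gamma$ avoids $V_n$, and the chain rule gives
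$$\ell_n(\gamma)\le\ell_m(F_{n,m}\circ\gamma). \tag{2}$$

Choose $R'>\max\{|f(z)|:f\in\Gamma,\ |z|\le2R\}$. Put
$$\mathcal A=\{R<|z|<R'\},\qquad \alpha_m=\operatorname{area}F_m^{-1}(\mathcal A)>0.$$
A change of variables gives $\int_{\mathcal A}\rho_m^2\,dA\le\alpha_m$. By Cauchy–Schwarz and Fubini, there is a constant $B=B(R,R')$ with the following property. For each $m$ we can choose $r_m\in(R,2R)$ and an angle $\theta_m$ such that
$$\Sigma_m=\{|z|=r_m\}\quad\text{and}\quad I_m=\{te^{i\theta_m}:r_m\le t\le R'\}$$
avoid $V_m$ and satisfy
$$\ell_m(\Sigma_m)+\ell_m(I_m)\le B\sqrt{\alpha_m}.$$
Set
$$b_m=r_me^{i\theta_m},\qquad \varepsilon_n=B\sum_{m\ge n}\sqrt{\alpha_m}.$$

If $F_m(z)\in\mathcal A$, then $|z|<R'$ and $\tau(z)\le m\le\tau(z)+\log_2(R'/R)$. Hence (1) implies $\sum m^3\alpha_m<\infty$, and
$$\varepsilon_n\le B\Big(\sum_{m\ge n}m^3\alpha_m\Big)^{1/2}\Big(\sum_{m\ge n}m^{-3}\Big)^{1/2}=o(1/n). \tag{3}$$

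The next lemma is a length–area version of the classical construction of paths by successive lifts, as in Przytycki's geometric coding trees.

**Lemma 5.** *Let $n\ge1$, let $x\in\partial K_n$, and let $W$ be a neighbourhood of $x$. Some point of $W$ is joined to $b_n$ by a polygonal path $\gamma\subset\mathbb C\setminus(K_n\cup V_n)$ with $\ell_n(\gamma)<\varepsilon_n$.*

*Proof.* We may assume that $W$ is a disc. It contains $x\in K_n$ and also an escaping point. So for some $m>n$ the connected set $F_{n,m}(W)$ contains points of modulus less than $R$ and greater than $2R$. Choose $y\in W$ with $F_{n,m}(y)\in\Sigma_m$.

Travel from $F_{n,m}(y)$ along $\Sigma_m$ to $b_m$, and then along all of $I_m$. Lift this path under $F_{n,m}$, starting at $y$. At the start of the lift we have $|F_{n,m-1}|<R$, since $r_m<2R$. At its end we have $|F_{n,m-1}|>2R$, by the choice of $R'$. Stop the lift at a point where $|F_{n,m-1}|=r_{m-1}$.

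By (2), we have joined $y$ to $F_{n,m-1}^{-1}(\Sigma_{m-1})$ with $\ell_n$-length at most $B\sqrt{\alpha_m}$. Repeat until $\Sigma_n$ is reached, and then follow $\Sigma_n$ to $b_n$. The resulting piecewise smooth path avoids $K_n\cup V_n$, and its length is at most $B\sum_{j=n}^m\sqrt{\alpha_j}<\varepsilon_n$. A sufficiently fine inscribed polygon has the required properties. ∎

### The counting argument

Part (a) of Theorem 4 follows from (3) and the next lemma.

**Lemma 6.** *If a component $C$ of $K$ contains no critical point of $F_n$, where $n\ge1$, then*
$$\operatorname{diam}C\le2\big((d-1)n+1\big)\varepsilon_n.$$

*Proof.* Assume $\delta=\operatorname{diam}C>0$, and put $k=(d-1)n+2$.

*Step 1: an inverse branch.* Let $C'$ be the component of $K_n$ containing $F_n(C)$. It is a continuum with connected complement. Hence it is the intersection of a decreasing sequence of closed polygonal Jordan discs $Q_j$ with $C'\subset\operatorname{int}Q_j$.

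Let $P_j$ be the component of $F_n^{-1}(\operatorname{int}Q_j)$ containing $C$. Then $\bigcap_j\overline{P_j}$ is a continuum in $K$ containing $C$, so it equals $C$. Thus $P_{j_0}$ contains no critical point of $F_n$ for some $j_0$. The proper map $F_n:P_{j_0}\to\Omega:=\operatorname{int}Q_{j_0}$ is then a conformal isomorphism. Let $\varphi$ be its inverse.

*Step 2: $k$ short paths.* Fix a small $\eta>0$. The projection of $C$ to a suitable line is an interval of length $\delta$, and every perpendicular through that interval meets $\partial C$. So we can choose
$$x_1,\dots,x_k\in\partial C\setminus F_n^{-1}(V_n),\qquad |x_i-x_j|>\frac{\delta}{k-1}-\eta\quad(i\ne j).$$
Since $\partial C\subset\partial K$, the distinct points $x_i'=F_n(x_i)$ lie in $C'\cap\partial K_n$.

Take pairwise disjoint round discs $W_i\subset\Omega\setminus V_n$ centred at $x_i'$, so small that every segment in $W_i$ has $\ell_n$-length less than $\eta$. Lemma 5 gives paths $\gamma_i$ joining points $y_i\in W_i$ to $b_n$.

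These paths are compact and disjoint from $C'$. Choose $Q=Q_j\subset\Omega$ disjoint from all of them and from $V_n\setminus C'$. In particular, $\partial Q\cap V_n=\emptyset$.

Extend $\gamma_i$ along the segment from $y_i$ to $x_i'$ until it first meets $Q$, at a point $q_i$. The extended path has $\ell_n$-length less than $\varepsilon_n+\eta$, and $|\varphi(q_i)-x_i|<\eta$.

*Step 3: a tree.* The union of the extended paths is a finite connected plane graph avoiding $V_n$. It meets $Q$ exactly in $q_1,\dots,q_k$, and these are vertices of degree one. Take a shortest-path spanning tree for the length $\ell_n$, rooted at $b_n$. Let $T$ be its smallest subtree containing all the $q_i$.

The leaves of $T$ are exactly the $q_i$. Any two of them are joined in $T$ by an arc of $\ell_n$-length less than $2(\varepsilon_n+\eta)$.

*Step 4: a face without critical values.* The tree $T$ cuts the disc $\widehat{\mathbb C}\setminus Q$ into $k$ Jordan domains. Each is bounded by an arc $\beta'\subset\partial Q$ between two consecutive leaves $q_i,q_j$, and by the arc $\beta\subset T$ joining the same leaves.

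The set $V_n\cup\{\infty\}$ has at most $k-1$ points and avoids $T\cup\partial Q$. So it misses the closure of one of these domains. For that domain, $\beta$ and $\beta'$ are homotopic in $\mathbb C\setminus V_n$ with fixed endpoints. Their lifts under $F_n$ starting at $\varphi(q_i)$ therefore have the same endpoint. The lift of $\beta'$ is $\varphi\circ\beta'$, which ends at $\varphi(q_j)$. Consequently
$$\frac{\delta}{k-1}-3\eta<|\varphi(q_i)-\varphi(q_j)|\le\ell_n(\beta)<2(\varepsilon_n+\eta).$$
Let $\eta\to0$. ∎

### Proof of Theorem 4(b)

Suppose that $J$ contains infinitely many pairwise disjoint continua of diameter greater than $\varepsilon$. In each such continuum $E$, choose points $x_1(E),x_2(E),x_3(E)$ at mutual distances at least $\varepsilon/2$. Fix $n$ with $\varepsilon_n<\varepsilon/10$.

For $x\in J$, apply Lemma 5 at $F_n(x)$ and lift the paths under the open map $F_n$. Since $F_n^{-1}(b_n)$ is finite, it contains a point $v(x)$ with this property: points arbitrarily close to $x$ are joined to $v(x)$ by paths in $\mathbb C\setminus K$ of length less than $\varepsilon_n$.

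By the pigeonhole principle, three of the continua, $E_1,E_2,E_3$, satisfy $v(x_i(E_j))=v_i$ with $v_i$ independent of $j$. The closed discs $\overline{\mathbb D}(v_i,\varepsilon_n)$ are pairwise disjoint.

Choose paths as above to $v_i$ from points $y_{ij}$ very close to $x_i(E_j)$. Let $H_i$ be the union of the three paths ending at $v_i$. The six continua $E_j,H_i$ are pairwise disjoint. If the $y_{ij}$ are close enough, the nine segments $[x_i(E_j),y_{ij}]$ are pairwise disjoint as well. Each lies in $\overline{\mathbb D}(v_i,\varepsilon_n)$, joins $E_j$ to $H_i$, and misses the other four continua.

Replace each of the six continua by a polygonal tree that lies in a small connected neighbourhood of it and contains the three relevant segment endpoints. We obtain a plane graph with the complete bipartite graph $K_{3,3}$ as a minor. This is impossible. ∎

## 3. Proofs of Theorem 1 and Corollary 2

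The first lemma uses the block argument of [BBR, LZ, S1].

**Lemma 7.** *Assume (H) and (N). There are a closed set $Y$ with $\{|z|\ge 2R\}\subset Y\subset U$, and constants $B_1,\gamma>0$, such that*
$$\mathbb P\big(F_{n,n+j}(z)\notin Y\text{ for }0\le j\le m\big)\le B_1e^{-\gamma m}$$
*for all $n,m$. The point $z$ may depend measurably on $f_0,\dots,f_{n-1}$.*

*Proof.* For each $z$ with $|z|\le2R$, choose a word $g=h_l\circ\dots\circ h_1$ with $g(z)\in U$, and a closed disc $Y_z\subset U$ centred at $g(z)$. There are neighbourhoods $W_z$ of $z$ and $O_i$ of $h_i$ such that every word with letters taken successively from $O_1,\dots,O_l$ maps $W_z$ into $Y_z$.

Finitely many $W_z$ cover $\{|z|\le2R\}$. Let $Y$ be the union of the corresponding $Y_z$ and $\{|z|\ge2R\}$. By (N) there are $l_0\ge1$ and $p>0$ such that, given any past and any current position, the orbit visits $Y$ within $l_0$ steps with conditional probability at least $p$. Apply this to consecutive blocks of $l_0$ steps. ∎

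**Lemma 8.** *Suppose that $f_n$ has a critical point outside $K_n$ for infinitely many $n$. Then $K$ has uncountably many components, and none is isolated. If $\operatorname{int}\Lambda\ne\emptyset$, every neighbourhood of a component contains a component with interior.*

*Proof.* If $K_n$ is connected, so is $K_{n+1}$. Then $f_n:\widehat{\mathbb C}\setminus K_n\to\widehat{\mathbb C}\setminus K_{n+1}$ is a proper map between simply connected domains, and by Riemann–Hurwitz its only critical point is $\infty$. So infinitely many $K_n$ are disconnected. Since $K_m=F_{n,m}(K_n)$, all of them are.

Let $C$ be a component of $K$, and let $P_n$ be the component of $F_n^{-1}(\mathbb D(0,R))$ containing it. The sets $\overline{P_n}$ decrease to $C$. The set $P_n\cap K$ is a union of components of $K$, and $F_n$ maps it onto $K_n$. Hence it contains a component other than $C$. If $\operatorname{int}\Lambda\neq\emptyset$, it also contains a preimage of a point of $\operatorname{int}\Lambda$, and so a component with interior.

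The space of components is therefore a compact Hausdorff space without isolated points, so it is uncountable. ∎

**Proof of Theorem 1.**

*Parts (a) and (b).* An escaping orbit never enters $\Lambda$. So it has already left $\overline{\mathbb D}(0,R)$ when it visits $Y$, and Lemma 7 gives
$$\mathbb P(m<\tau(z)<\infty)\le B_1e^{-\gamma m}.$$
Since $\tau=0$ for $|z|>R$, Fubini's theorem shows that (1) holds almost surely.

Next apply Lemma 7 at time $n+1$ to the critical values of $f_n$, enumerated measurably. Almost surely, every critical orbit either escapes or enters $\operatorname{int}\Lambda$.

Let $C$ be a component of $K$ that is not a point. By Theorem 4(a), it contains a critical point $z$ of some $F_n$. The orbit of $z$ is bounded and passes through a critical value of some $f_j$, so $F_m(z)\in\operatorname{int}\Lambda$ for some $m$. Conversely, any point with this last property lies in $\operatorname{int}K$, so its component has interior. This proves (a).

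A continuum that is not locally connected contains infinitely many pairwise disjoint subcontinua with diameters bounded below. This is the standard theorem on continua of convergence [N, Chapter V]. So (b) follows from Theorem 4(b).

*Part (c).* Let $\delta_0=\operatorname{dist}(Y,\mathbb C\setminus U)>0$. Every $\partial K_j$ lies in $\mathbb C\setminus U$. Let $L\ge2$ be a common Lipschitz constant for $\Gamma$ on $\mathbb D(0,R+\delta_0)$. The open $\delta_0L^{-m}$-neighbourhood of $J$ is then contained in
$$Z_m=\{z:F_j(z)\notin Y\text{ for }0\le j\le m\}\subset\mathbb D(0,2R).$$
By Lemma 7, the expected area of $Z_m$ is $O(e^{-\gamma m})$. By Borel–Cantelli, almost surely $\operatorname{area}Z_m\le e^{-\gamma m/2}$ for all large $m$. So the upper box dimension of $J$ is at most $2-\gamma/(2\log L)$.

*The three cases.* In the connected case, all critical values of $F_n$ lie in $\Lambda\subset\mathbb D(0,R)$. The sets $F_n^{-1}(\overline{\mathbb D}(0,R))$ are therefore connected, and they decrease to $K$.

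In the other two cases, some $f\in\Gamma$ has a critical value $v$ such that $|g(v)|>R$ for some word $g$. This condition is open in $f$ and in the letters of $g$. By (N), such a block almost surely occurs infinitely often, so Lemma 8 applies.

If $\Lambda=\emptyset$, all components are points by (a), and none is isolated. So $K=J$ is a Cantor set.

If $\Lambda\neq\emptyset$, then (H) gives $\operatorname{int}\Lambda\neq\emptyset$. Only countably many components can have interior, so in the mixed case uncountably many are points. Every neighbourhood of such a point contains a component with interior, so there are infinitely many of those.

Finally, whenever $\Lambda\ne\emptyset$ the set $K$ has interior. Then $J$ separates the plane and is not totally disconnected. ∎

**Proof of Corollary 2.** Let $\Gamma=\{z^2+c:c\in S\}$. Condition (H) is automatic at points outside $\Lambda$. If $z\in\Lambda$, its images under words of length two form the set
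$$\{u^2:u\in z^2+S\}+S\subset\Lambda.$$
This is a sum of two sets of positive area, so it has interior by Steinhaus's theorem. Hence (H) holds. All critical values lie in $\Lambda$ exactly when $0\in\Lambda$. ∎

**Recovering the theorem of [LZ].** Suppose that $S\supset\overline{\mathbb D}(0,1/4)$ and $\Lambda\neq\emptyset$. Any modulus $t$ can be sent to $t^2+1/4$, so $\Lambda\subset\overline{\mathbb D}(0,1/2)$. Taking $c=-z^2$ for some $z\in\Lambda$ gives $0\in\Lambda$. Successive images of $0$ fill discs whose radii increase to $1/2$, so $\Lambda=\overline{\mathbb D}(0,1/2)$. Invariance now forces $S=\overline{\mathbb D}(0,1/4)$. Every larger $S$ is therefore in the Cantor case.

## 4. Proof of Theorem 3

We must find a closed disc $S=\overline{\mathbb D}(c,r)$ for which $\Lambda$ is nonempty but does not contain the critical point. We use a near-parabolic vector field approximation and first-order averaging.

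Write $c=\lambda/2-\lambda^2/4$. A translation by $\lambda/2$ conjugates the maps with parameters in $S$ to
$$p_u(z)=\lambda z+z^2+u,\qquad |u|\le r.$$
The critical point is now $-\lambda/2$. We call $u$ the *control*. Take
$$\lambda=-\big(1+(i-a)s^2\big),\qquad r=\kappa as^3,\qquad s^2=\pi/N.$$
We first choose $\kappa$, then a small $a>0$, and finally a large integer $N$. For large $N$ we have $|\lambda|<1$, and $S$ shrinks to $-3/4$ as $N\to\infty$.

### Step 1: the constant $\kappa$

For $0\le\sigma<1$, Parseval's identity gives
$$M(\sigma):=\frac1{2\pi}\int_0^{2\pi}|1-\sigma^2e^{i\theta}|^{3/2}\,d\theta=\sum_{j\ge0}\binom{3/4}{j}^2\sigma^{4j}=1+\frac9{16}\sigma^4+\cdots.$$
So $M$ is increasing, and
$$\sigma M'(\sigma)-M(\sigma)\ge-1+\tfrac{27}{16}\sigma^4>0\qquad(0.9\le\sigma<1).$$
Hence $\sigma/M(\sigma)$ is strictly decreasing on $[0.9,1)$. Choose
$$\frac{0.94}{M(0.94)}<\kappa'<\kappa<\frac{0.9}{M(0.9)}.$$
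Then
$$\kappa M(0.9)<0.9,\qquad \kappa'M(\sigma)>\sigma\quad\text{for }\sigma\in[0.94,0.96]. \tag{4}$$

### Step 2: the local dynamics

Put $z=s\zeta$ and apply two controls $u_j=as^3\xi_j$ with $|\xi_j|\le\kappa$. We have
$$p_0^2(z)=\lambda^2z+\lambda(1+\lambda)z^2+2\lambda z^3+z^4.$$
Uniformly for bounded $\zeta$ and $0<a\le1$, the double step $p_{u_2}\circ p_{u_1}$ is therefore
$$\zeta\mapsto\zeta+2s^2\big[(i-a)\zeta-\zeta^3+a\xi\big]+O(s^3),\qquad \xi=\frac{\xi_2-\xi_1}2. \tag{5}$$
Always $|\xi|\le\kappa$. Any such $\xi$ is realised by $\xi_2=-\xi_1=\xi$.

Use the coordinate $\zeta=Z(w)=w(1-iw^2)^{-1/2}$ for $|w|<1$. The map $Z$ is univalent, because it is odd and $Z^2$ is a Möbius function of $w^2$. Direct calculation gives
$$Z'=(1-iw^2)^{-3/2},\qquad iZ-Z^3=iwZ'.$$
So for $|w|\le0.99$, the map (5) is, up to $O(s^3)$, an Euler step of size $2s^2$ for
$$\dot w=iw+a\big[-w(1-iw^2)+\xi\,(1-iw^2)^{3/2}\big]. \tag{6}$$

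A *block* consists of $N$ double steps and corresponds to time $2\pi$. Its controls define a step function $\xi(t)$ on $[0,2\pi]$.

Start a block at $w_0$ with $|w_0|\le0.97$. The solution of (6) is $e^{it}w_0+O(a)$. By Gronwall's inequality, the discrete orbit stays within $O(s)$ of it. In particular, for small $a$ and $s$, the modulus $|w|$ at even times stays within $0.01$ of $|w_0|$ throughout the block. Integrating $\frac{d}{dt}(e^{-it}w)$ gives the endpoint
$$w_{\rm end}=(1-2\pi a)w_0+a\int_0^{2\pi}e^{-it}\xi(t)\big(1-ie^{2it}w_0^2\big)^{3/2}dt+O(a^2)+O(s). \tag{7}$$
The implied constants do not depend on $a$, $s$, $w_0$ or the controls.

Fix $a$ small, and then let $s$ be small. By (4) and (7), the following three statements hold.

**(i)** If $|w_0|\le0.9$, then for all controls
$$|w_{\rm end}|\le0.9+2\pi a\big(\kappa M(0.9)-0.9\big)+O(a^2)+O(s)<0.9.$$

**(ii)** If $\sigma=|w_0|\in[0.94,0.95]$, then some controls with $|\xi_j|=\kappa'$ give $|w_{\rm end}|>\sigma$.

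To see this, take the function $\xi(t)$ of modulus $\kappa'$ that makes the integrand in (7) a positive multiple of $w_0$. It is uniformly Lipschitz, so replacing it by a step function costs $O(s^2)$. We obtain
$$|w_{\rm end}|=\sigma+2\pi a\big(\kappa'M(\sigma)-\sigma\big)+O(a^2)+O(s)>\sigma.$$

**(iii)** If $|w_0|\in[0.95,0.96]$, then zero controls give $|w_{\rm end}|<|w_0|$.

By (i), every controlled orbit of $z=0$ satisfies $|w|\le0.91$ at all even times. Hence **$\Lambda\ne\emptyset$**.

By (ii) and (iii), an orbit starting with $|w|\in[0.94,0.96]$ can be kept in that range at the end of every block, using controls with $|u|\le\kappa'as^3$. It then satisfies $0.93\le|w|\le0.97$ at all even times.

### Step 3: the critical orbit reaches this annulus

Let $z_n=p_0^n(-\lambda/2)$ and $D_s=sZ(\{|w|\le0.95\})$. The set $D_s$ is a neighbourhood of $0$ contained in $\mathbb D(0,4s)$.

The inverse Koenigs map of an attracting fixed point extends to a maximal round disc. It is continuous on the closure of that disc, and the image of the boundary contains a critical point [M, Lemma 8.5]. The filled Julia set of $p_0$ lies in $\overline{\mathbb D}(0,2)$. After normalisation we therefore have $z_n=\psi(\lambda^n)$, where $\psi$ is holomorphic on the unit disc, $\psi(0)=0$ and $|\psi|\le2$.

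Thus $z_n\to0$. For $n\ge n_0\ge1$, Cauchy's estimate gives
$$|z_{n+2}-z_n|\le\frac{2|1-\lambda^2|}{1-|\lambda|^{n_0}}.$$
The right side tends to $4|i-a|/(an_0)$ as $s\to0$. Fix $n_0$ so that this limit is less than $1/20$.

For $\lambda=-1$, the critical orbit stays in $[-1/4,1/2]$. It never hits $0$, whose only other preimage is $1$. So for small $s$ we have $z_n\notin D_s$ for all $n\le n_0+2$.

Let $n+2$ be the first even time at which the orbit lies in $D_s$. Then $n\ge n_0$, so $|z_n|<1/10$. On $|z|\le1/10$ we have $|p_0^2(z)|\ge|z|/2$, and hence $|z_n|\le8s$. Now (5) gives $|z_{n+2}-z_n|/s=O(s^2)$. Since $z_n\notin D_s$, the $w$-coordinate of $z_{n+2}$ has modulus in $[0.94,0.95]$ for small $s$.

Combining this with Step 2, we obtain controls $u_n$ with $|u_n|\le\kappa'as^3$ for which the critical orbit satisfies $0.93\le|w|\le0.97$ at all large even times.

### Step 4: the critical point is not trapped

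Suppose that the critical point lies in $\Lambda$. For complex $t$ with $|t|<\kappa/\kappa'$, the controls $tu_n$ are admissible. Let $z_n(t)$ and $x_n(t)$ be the resulting orbits of the critical point and of $0$. The functions $z_n(t)-x_n(t)$ are holomorphic and uniformly bounded.

Choose an open disc $\Delta$ about $0$ on which $|p_u'|\le q<1$. It is mapped into itself when $|u|$ is small, and it contains $z_n(0)$ for some $n$. So $z_n(t)-x_n(t)\to0$ for all small $t$. By Vitali's theorem the same holds at $t=1$.

But at large even times, $x_n(1)$ and $z_n(1)$ lie in the disjoint compact sets
$$sZ(\{|w|\le0.91\})\quad\text{and}\quad sZ(\{0.93\le|w|\le0.97\}).$$
This is a contradiction. So the critical point is not in $\Lambda$, and Corollary 2 places $S$ in the mixed case. ∎

## 5. An application outside (H)

Theorem 4 also applies to families with a common fixed point. For $d=3$, the following gives an explicit threshold in the family studied in [AHS].

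**Proposition 9.** *Let $d\ge2$ and $f_n(z)=z^d+\lambda_nz$, with $\lambda_n$ independent and uniform on $\mathbb D(0,r)$. If $r>\sqrt e$, then $J$ is almost surely a Cantor set. If $r<\sqrt e$, then $K$ almost surely has interior.*

*Proof.* We have $\mathbb E\log|\lambda_0|=\log r-1/2$.

Suppose $r>\sqrt e$. Then $\theta=\mathbb E|\lambda_0|^{-\beta}<1$ for some $\beta\in(0,1)$. Since $|\cdot|^{-\beta}$ is radially decreasing, $\mathbb E|\lambda_0+w|^{-\beta}\le\theta$ for every $w$. Therefore
$$\mathbb E|F_n(z)|^{-\beta}\le\theta^n|z|^{-\beta},\qquad \mathbb P(\tau(z)>n)\le R^\beta\theta^n|z|^{-\beta}.$$
This gives (1) almost surely. The critical values are almost surely nonzero, so by the same estimate they all escape. Theorem 4(a) and Lemma 8 show that $K=J$ is a Cantor set.

Suppose $r<\sqrt e$. Choose $\varepsilon\in(0,1)$ with $\mathbb E\log(|\lambda_0|+\varepsilon)<0$. By the law of large numbers,
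$$P=\sup_{n\ge0}\prod_{j<n}(|\lambda_j|+\varepsilon)$$
is almost surely finite. By induction, every orbit starting in $\mathbb D(0,\varepsilon/P)$ stays in $\mathbb D(0,\varepsilon)$. ∎

Here $0\in\Lambda$ for every $r$. So the final equivalence in Theorem 1 can fail without (H). We do not decide the case $r=\sqrt e$.
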